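# A short proof of modular equivariant formality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weidner proved that the Borel-equivariant derived category of a partial flag variety with $\mathbb F_\ell$-coefficients is formal, provided that local intersection cohomology has no $\ell$-torsion and $\ell$ exceeds an explicit bound. We give a short proof, with a smaller bound. Galois weights kill the higher products of small arity on the Ext algebra. Those of large arity can be removed because this algebra has a short resolution as a bimodule over itself.

## 1. Introduction

Fix a prime $\ell$ and a finite extension $\mathbb K$ of $\mathbb Q_\ell$, with ring of integers $\mathbb O$ and residue field $\mathbb F=\mathbb O/\varpi$. Let $\mathbb E$ be any of $\mathbb K,\mathbb O,\mathbb F$. We write $\mathrm{Ext}(\mathcal F,\mathcal G)=\bigoplus_n\mathrm{Hom}(\mathcal F,\mathcal G[n])$, computed in the equivariant derived category. Ext algebras are viewed as dg algebras with zero differential, and $\mathrm{per}$ denotes the perfect derived category.

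Let $X=G/P$ be a complex partial flag variety, $B\subset P$ a Borel subgroup, and $r$ the dimension of a maximal torus. Let $IC^{\mathbb E}=\bigoplus_\lambda IC^{\mathbb E}_\lambda$ be the sum of the intersection complexes of the Schubert varieties. Let $m+1$ be the largest Loewy length of a costandard perverse sheaf on $X$ with coefficients in $\mathbb K$.

**Theorem A.** *Suppose that all stalks and costalks of the $IC_\lambda^{\mathbb O}$ are torsion free, and that $\ell>m+r/2$. Then there is a triangulated equivalence*
$$D^b_B(X,\mathbb E)\simeq \mathrm{per}\,\mathrm{Ext}(IC^{\mathbb E},IC^{\mathbb E}).$$

**Previous results.** In characteristic zero this equivalence is due to Schnürer [S]. Weidner [W1, Theorems 0.1 and 7.10] proved Theorem A under the hypothesis $\ell>wr(X,B)$. I know of no other proof of his theorem. Non-equivariant formality for parity sheaves on $G/B$ was proved by Riche, Soergel and Williamson [RSW] for $\ell>2\dim G/B+1$. Achar and Riche [AR] extended it to good $\ell$, using a duality with the Langlands dual flag variety.

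**What is new.** The proof is new, and so is the bound. Section 5 checks that $wr(X,B)\ge m+r+1$, so Theorem A contains Weidner's theorem. For the Grassmannian $Gr(s,n)$, his condition $\ell>\min(s,n-s)+n+1$ improves to $\ell>\min(s,n-s)+n/2$. Section 6 also recovers his version for general group actions [W1, Theorem 7.4].

Weidner's proof rests on the Koszulity theorem of his companion paper [W2], which uses integral projective perverse sheaves with Frobenius lifts. He applies it to a tower of approximations of $[X/B]$, makes the resulting equivalences compatible, takes an inverse limit of categories, and transfers the result from characteristic $p$.

Our proof of Theorem A (Sections 2–4) needs none of these steps and uses no result of [W1] or [W2]. It works with a single dg algebra, directly over $\mathbb C$. The main observation is that the equivariant Ext algebra has projective dimension at most $2m+r$ as a bimodule.

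**Borrowed ideas.** Proposition 1 joins the weight argument of Drummond-Cole and Horel [DH] (see also [CH]) to Kadeishvili's Hochschild criterion [Ka]. Lemma 3 is the usual parity argument, as in [JMW, Proposition 2.6]. Lemmas 4 and 5 adapt the use of parity and weight filtrations in [CPS] and [BGS].

## 2. A formality criterion

All graded modules are bounded below and finitely generated in each degree. Fix $q\in\mathbb Z_\ell^\times$ and let $h$ be its order modulo $\ell$. Then
$$q^a-q^b\in\mathbb O^\times\quad\text{whenever }0<|a-b|<h.\tag{1}$$

Let $V$ be a graded module over $\mathbb O$ or $\mathbb K$ with an automorphism $\phi$. Call $V$ *pure of weight $w$* if $V^n=0$ for $n+w$ odd, and $\phi-q^{(n+w)/2}$ is nilpotent on $V^n$ for $n+w$ even. Say that $V$ *has weights in* a set $I$ if it has a finite $\phi$-stable filtration whose layers are pure with weights in $I$.

Both properties pass to subquotients and extensions. Weights add under tensor products, and the shift $[1]$ raises them by one. Ungraded modules are placed in degree $0$. By (1), a nonzero module cannot be pure of two distinct weights that differ by less than $2h$.

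**Proposition 1.** *Let $A$ be a dg $\mathbb O$-algebra with $\mathbb O$-free cohomology $H$. Suppose that*

1. *some automorphism of $A$ in the homotopy category of dg algebras makes $H$ pure of weight $0$;*
2. *$H$ has projective dimension at most $2h+1$ as a graded $H$-bimodule.*

*Then $A$ is formal, that is, quasi-isomorphic to $H$ as a dg algebra.*

*Proof.* Take $A$ cofibrant. Since $H$ is free, the homotopy transfer theorem applies (see [DH]). It gives an $A_\infty$-structure $b=(b_n)_{n\ge2}$ on $H$ that is quasi-isomorphic to $A$. Here $b_n:H^{\otimes n}\to H$ has degree $2-n$, and $b_2$ is the product. The automorphism becomes an $A_\infty$-automorphism $f=(f_n)_{n\geq 1}$, where $f_1=\phi$ and $f_n$ has degree $1-n$.

View $b$ and $f$ as commuting operators on the tensor coalgebra of $H[1]$. Any map $g:H^{\otimes n}\to H$ of degree $1-n$, with $n\ge2$, defines a coalgebra automorphism whose only components are $\mathrm{id}$ and $g$. Conjugation by this automorphism has two effects.

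- It fixes $f_j$ for $j<n$, and subtracts $T(g):=\phi g-g\phi^{\otimes n}$ from $f_n$.
- It fixes $b_j$ for $j\le n$, and changes $b_{n+1}$ by the Hochschild coboundary $\pm\delta g$.

*Small arities.* The operator $T$ is bijective on maps $H^{\otimes n}\to H$ of degree $-e$ whenever $0<e<2h$. For odd $e$ there are no nonzero such maps. For even $e$, consider a factor
$$\mathrm{Hom}(H^{2a_1}\otimes\dots\otimes H^{2a_n},H^{2a-e}),\qquad a=\textstyle\sum a_i.$$
On it, $T$ is the unit $q^{a-e/2}-q^a$ plus a nilpotent operator.

Successive conjugations therefore make $f_2=\dots=f_{2h}=0$. For $3\le n\le 2h+1$, the arity $n$ part of $fb=bf$ now reads $T(b_n)=0$. Hence $b_n=0$.

*Large arities.* Let $n\ge2h+2$ and suppose that $b_3=\dots=b_{n-1}=0$. The equation $b^2=0$ shows that $b_n$ is a Hochschild $n$-cocycle. As $H$ is $\mathbb O$-free, Hochschild cohomology is Ext of bimodules, so $b_n$ is a coboundary by hypothesis 2. A conjugation of arity $n-1$ removes it.

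The composite of all these conjugations stabilizes in each arity. It is an isomorphism $(H,b)\cong(H,b_2)$, and the bar–cobar construction then gives a zigzag of quasi-isomorphisms between $A$ and $H$. (To respect units, adjoin a unit to the zigzag. This links $\mathbb O\times A$ to $\mathbb O\times H$. Then take derived endomorphisms of the summand cut out by $(0,1)$.) ∎

## 3. Setting and standard facts

We use étale sheaves over a field $k$ with an automorphism $\sigma$. Let $q$ be the scalar by which $\sigma$ acts on $H^2(\mathbb P^1,\mathbb Z_\ell)$. There are two cases.

- $k=\mathbb C$. The cyclotomic character $\mathrm{Aut}(\mathbb C)\to\mathbb Z_\ell^\times$ is surjective, so we choose $\sigma$ with $h=\ell-1$. The categories below agree with those for the classical topology [BBD, 6.1.2].
- $k=\overline{\mathbb F}_q$ with $\ell\nmid q$, and $\sigma$ is the geometric Frobenius. This case is needed only in Sections 5 and 6.

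All varieties, groups and strata are defined over the fixed field of $\sigma$. A sheaf built canonically from constant sheaves comes with an isomorphism $\sigma^*\mathcal F\cong\mathcal F$. So Ext groups between such sheaves carry an automorphism $\phi$.

Let $X=\bigsqcup X_\lambda$ be *acyclically stratified*. This means that the finitely many strata $j_\lambda:X_\lambda\hookrightarrow X$ are smooth, irreducible and affine, that $H^*(X_\lambda,\mathbb O)=\mathbb O$, and that each $j_\mu^*j_{\lambda*}\mathbb O$ has constant cohomology sheaves. Bruhat stratifications are examples.

Let a connected linear algebraic group $\Gamma$ act on $X$, preserving the strata. Write $D_\Gamma(X,\mathbb E)$ for the bounded constructible equivariant derived category of complexes whose cohomology sheaves are constant along strata. Coefficients are in $\mathbb O$ unless indicated. With $d_\lambda=\dim X_\lambda$, put
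$$\Delta_\lambda=j_{\lambda!}\mathbb O[d_\lambda],\qquad \nabla_\lambda=j_{\lambda*}\mathbb O[d_\lambda],\qquad L_\lambda=IC_\lambda[-d_\lambda],\qquad L=\bigoplus_\lambda L_\lambda .$$
Let $m(X)+1$ be the largest Loewy length of a $\mathbb K\otimes\nabla_\lambda$. We use the following general facts.

**(F1)** These categories are idempotent complete. They have dg enhancements compatible with pullbacks, including $\sigma^*$, and $R\mathrm{Hom}$ commutes with the derived extension of scalars $\mathbb E\otimes-$. See [BL, LZ].

**(F2)** An idempotent complete enhanced triangulated category that is thickly generated by an object $\mathcal F$ is equivalent, with its enhancement, to $\mathrm{per}\,R\mathrm{End}(\mathcal F)$ [Ke].

**(F3)** The complexes $\mathbb E\otimes\Delta_\lambda$ and $\mathbb E\otimes\nabla_\lambda$ are perverse, since $j_\lambda$ is affine. As $\Gamma$ is connected, equivariant perverse sheaves form a full subcategory of all perverse sheaves, closed under subquotients. See [BBD, §§4.1–4.2] and [RSW, §2.1].

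**(F4)** A perverse $\mathbb O$-sheaf $\mathcal F$ is torsion free if and only if $\mathbb F\otimes\mathcal F$ is perverse. Each subobject of $\mathbb K\otimes\mathcal F$ is $\mathbb K\otimes W$ for a unique $W\subset\mathcal F$ with $\mathcal F/W$ torsion free. See [BBD, §3.3] and [J, §2].

Put $A=R\mathrm{End}(L)$ and $H=\mathrm{Ext}(L,L)$.

**Lemma 2.** *Suppose that $A$ is formal, that $H$ is $\mathbb O$-free, and that $\mathbb E\otimes IC=IC^{\mathbb E}$. Then $R\mathrm{End}(L')$ is formal for every finite sum $L'$ of shifts of the $L_\lambda$, and $D_\Gamma(X,\mathbb E)\simeq\mathrm{per}\,\mathrm{Ext}(IC^{\mathbb E},IC^{\mathbb E})$.*

*Proof.* Since $\Gamma$ is connected, the constant sheaf generates the category on each stratum. By induction on the strata, $IC^{\mathbb E}$ generates $D_\Gamma(X,\mathbb E)$. Thus $D_\Gamma(X,\mathbb O)\simeq\mathrm{per}\,H$ by (F2). This equivalence sends $L'$ to a sum of shifts of direct summands of $H$, whose endomorphism dg algebra has zero differential. For the last claim, take $L'=IC$, extend scalars, and apply (F2) again. ∎

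Call $X$ *good* if the following hold for all $\lambda,\mu$.

- **(P)** The cohomology sheaves of $j_\mu^*L_\lambda$ and $j_\mu^!L_\lambda$ are $\mathbb O$-free and vanish in odd degrees.
- **(T)** The only eigenvalue of $\phi$ on the sections of $\mathcal H^{2i}(j_\mu^*L_\lambda)$ is $q^i$.

By the freeness in (P), the support conditions that characterize $IC_\lambda$ survive extension of scalars and Verdier duality. So on a good variety, $\mathbb E\otimes IC_\lambda=IC_\lambda^{\mathbb E}$ and $\mathbb DL_\lambda=L_\lambda[2d_\lambda]\,(d_\lambda)$.

## 4. The proof

**Theorem B.** *Let $X$ be good and put $m=m(X)$. Let $\Gamma$ be split, connected and solvable of rank $r$, possibly trivial. If $2m+r\le2h+1$, then $A$ is formal, $H$ is $\mathbb O$-free, and*
$$D_\Gamma(X,\mathbb E)\simeq\mathrm{per}\,\mathrm{Ext}(IC^{\mathbb E},IC^{\mathbb E}).$$

The ring $R=H^*_\Gamma(\mathrm{pt},\mathbb O)=\mathbb O[x_1,\dots,x_r]$ is generated by first Chern classes, so it is pure of weight $0$. By acyclicity it is also the Ext algebra of the constant sheaf on each stratum. Put
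$$M_\lambda=\mathrm{Ext}(L,j_{\lambda*}\mathbb O)=\mathrm{Ext}(j_\lambda^*L,\mathbb O),\qquad N_\lambda=\mathrm{Ext}(j_{\lambda!}\mathbb O,L)=\mathrm{Ext}(\mathbb O,j_\lambda^!L).$$
Then $M_\lambda$ is an $(R,H)$-bimodule and $N_\lambda$ is an $(H,R)$-bimodule. We first build $H$ from these modules, and then resolve them.

**Lemma 3.** *The modules $M_\lambda$ and $N_\lambda$ are $R$-free and pure of weight $0$. The bimodule $H$ has a finite $\phi$-stable filtration with layers $N_\lambda\otimes_RM_\lambda$. In particular $H$ is $\mathbb O$-free and pure of weight $0$.*

*Proof.* As $R$ is even, (P) implies that the truncation triangles of $j_\lambda^*L$ and $j_\lambda^!L$ split. Both complexes are therefore sums of even shifts of $\mathbb O$. So $M_\lambda$ and $N_\lambda$ are $R$-free, and composition gives
$$N_\lambda\otimes_RM_\lambda\cong\mathrm{Ext}(j_\lambda^*L,j_\lambda^!L).$$

Truncation filters $M_\lambda$ with layers $R\otimes U_i^\vee[2i]$, where $U_i$ is the module of sections of $\mathcal H^{2i}(j_\lambda^*L)$. By (T), these layers are pure of weight $0$. Verdier duality gives the same result for $N_\lambda$, because a shift by $2d$ combined with a Tate twist by $d$ preserves weights.

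Number the strata so that each inclusion $i_a:X_1\cup\dots\cup X_a\hookrightarrow X$ is closed. Put $H_a=\mathrm{Ext}(i_a^*L,i_a^!L)$. There are long exact sequences of $H$-bimodules
$$\cdots\to H_{a-1}\to H_a\to\mathrm{Ext}(j_a^*L,j_a^!L)\to\cdots.$$
By induction all terms are even, so these sequences are short exact. The last $H_a$ is $H$. ∎

Fix $\lambda$, and write $d=d_\lambda$ and $\nabla=\nabla_\lambda$.

**Lemma 4.** *There is a $\sigma$-stable filtration $0=W_{-1}\subset W_0\subset\dots\subset W_m=\nabla$ such that each $S_i=W_i/W_{i-1}$ is a direct sum of sheaves $IC_\mu$, and $\mathrm{Ext}(L,S_i)$ is pure of weight $d+i$.*

*Proof.* By (F3) and (F4), $\nabla$ is torsion free, and the socle filtration of $\mathbb K\otimes\nabla$ comes from a unique filtration $W_i$ with torsion free layers. Being canonical, this filtration is $\sigma$-stable.

*Over $\mathbb K$.* In this paragraph all sheaves are tensored with $\mathbb K$. We have $S_i=\bigoplus_\mu V_{i,\mu}\otimes IC_\mu$, where $V_{i,\mu}=\mathrm{Hom}(IC_\mu,S_i)$. We claim that
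$$V_{i,\mu}\text{ is pure of weight }d+i-d_\mu.\tag{2}$$
This holds for $i=0$, since $S_0=IC_\lambda$. As $S_i$ is the socle of $W_{i+1}/W_{i-1}$, the connecting map
$$V_{i+1,\mu}\to\mathrm{Ext}^1(IC_\mu,S_i)=\bigoplus_\nu V_{i,\nu}\otimes\mathrm{Ext}^1(IC_\mu,IC_\nu)$$
is injective. The space $\mathrm{Ext}^1(IC_\mu,IC_\nu)$ is a summand of $\mathbb K\otimes H^{1+d_\nu-d_\mu}$. Placed in degree $0$, it has weight $1+d_\nu-d_\mu$. So (2) follows by induction. Since $\mathrm{Ext}(L,IC_\mu)$ has weight $d_\mu$, we see that $\mathrm{Ext}(L,S_i)$ has weight $d+i$.

*Over $\mathbb O$.* Let $S'$ be the direct sum of sheaves $IC_\mu$ with $\mathbb K\otimes S'\cong\mathbb K\otimes S_i$. The perverse sheaves $\mathbb F\otimes S'$ and $\mathbb F\otimes S_i$ have the same stalkwise Euler characteristics, hence the same composition factors $IC_\mu^{\mathbb F}$. By (2), all these factors satisfy $d_\mu\equiv d+i \pmod 2$. As $\mathbb F\otimes H$ is even, there is no $\mathrm{Ext}^1$ between them. Therefore
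$$\mathbb F\otimes S'\cong\mathbb F\otimes S_i\qquad\text{and}\qquad\mathrm{Ext}^1(\mathbb F\otimes S',\mathbb F\otimes S_i)=0 .$$
We obtain an exact sequence
$$\mathrm{Hom}(S',S_i)\to\mathrm{Hom}(\mathbb F\otimes S',\mathbb F\otimes S_i)\to\mathrm{Ext}^1(S',S_i)\xrightarrow{\varpi}\mathrm{Ext}^1(S',S_i)\to0 .$$
By Nakayama's lemma, $\mathrm{Ext}^1(S',S_i)=0$. So the isomorphism lifts to a map $S'\to S_i$. Its cone vanishes modulo $\varpi$, hence is zero.

Thus $S_i\cong S'$. In particular $\mathrm{Ext}(L,S_i)$ is $\mathbb O$-free, so its purity follows from purity over $\mathbb K$. ∎

**Lemma 5.** *The graded $H$-modules $M_\lambda$ and $N_\lambda$ have projective dimension at most $m$.*

*Proof.* Put $Q_i=\nabla/W_{i-1}$. It is filtered by $S_i,\dots,S_m$, so $\mathrm{Ext}(L,Q_i)$ has weights in $[d+i,d+m]$. On the other hand, $\mathrm{Ext}(L,\nabla)=M_\lambda[d]$ has weight $d$. So the exact sequence
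$$\mathrm{Ext}(L,\nabla)\to\mathrm{Ext}(L,Q_i)\to\mathrm{Ext}(L,W_{i-1})[1]$$
shows that $\mathrm{Ext}(L,Q_i)$ also has weights in $[d,d+i]$. Since $m\le h<2h$, it is pure of weight $d+i$.

In particular, $\mathrm{Ext}(L,Q_i)$ and $\mathrm{Ext}(L,Q_{i+1})$ live in degrees of opposite parity, and the map between them is zero. The sequence $0\to S_i\to Q_i\to Q_{i+1}\to0$ therefore gives an exact sequence
$$0\to\mathrm{Ext}(L,Q_{i+1})[-1]\to\mathrm{Ext}(L,S_i)\to\mathrm{Ext}(L,Q_i)\to0 .$$
The middle term is projective by Lemma 4. As $Q_0=\nabla$ and $Q_{m+1}=0$, these sequences splice to a projective resolution of $M_\lambda[d]$ of length at most $m$.

The module $\mathrm{Ext}(\mathbb D\mathcal F,L_\mu)$ is naturally a shift of $\mathrm{Ext}(L_\mu,\mathcal F)$. So the sequences remain exact when $\mathrm{Ext}(L,-)$ is replaced by $\mathrm{Ext}(\mathbb D-,L)$. They then give a projective resolution of a shift of $N_\lambda$. ∎

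**Proof of Theorem B.** Tensor the resolutions of Lemma 5 over $\mathbb O$. All modules involved are $\mathbb O$-free, so the $H$-bimodule $N_\lambda\otimes_{\mathbb O}M_\lambda$ has projective dimension at most $2m$.

This bimodule is free over $R\otimes_{\mathbb O}R$. Hence its Koszul complex for the $r$ elements $x_i\otimes1-1\otimes x_i$ is a resolution of $N_\lambda\otimes_RM_\lambda$. The resolution has length $r$, and its terms are sums of shifts of $N_\lambda\otimes_{\mathbb O}M_\lambda$.

By Lemma 3, the bimodule $H$ therefore has projective dimension at most $2m+r\le2h+1$. Also, $\sigma^*$ induces an automorphism of $A$ that makes $H$ pure of weight $0$. Apply Proposition 1 and Lemma 2. ∎

**Proof of Theorem A.** Take the split forms of $G,P,B$ over $\mathbb Q$. The stabilizers in $B$ are connected, so $D_B(X,\mathbb E)$ is all of $D^b_B(X,\mathbb E)$. Since $h=\ell-1$, the inequality $\ell>m+r/2$ says exactly that $2m+r\le2h+1$. It remains to see that $X$ is good.

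The stalks and costalks of $\mathbb K\otimes L_\lambda$ vanish in odd degrees [KL]. Together with torsion freeness, this gives (P).

Condition (T) is classical over finite fields, and the usual argument works for our $\sigma$. Let $\pi:Z\to\overline{X}_\lambda$ be a Bott–Samelson resolution. It is paved by affine spaces over $\mathbb Q$, so $H^*(Z,\mathbb K)$ is pure of weight $0$. By the decomposition theorem [BBD, 6.2.5], the perverse Leray spectral sequence of $\pi$ degenerates, and $IC^{\mathbb K}_\lambda$ is the canonical summand of ${}^p\mathcal H^0(\pi_*\mathbb K[d_\lambda])$ with full support. So $H^*(X,\mathbb K\otimes L_\lambda)$ is a $\phi$-stable subquotient of $H^*(Z,\mathbb K)$, and is pure of weight $0$.

By evenness, this cohomology is filtered by the groups $H^*_c(X_\mu,\mathbb K\otimes L_\lambda)$. Each of these is the stalk cohomology along $X_\mu$ tensored with $H_c^*(\mathbb A^{d_\mu},\mathbb K)$, which has rank one and weight $0$. This proves (T), and Theorem B applies. ∎

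## 5. Comparison with Weidner's bound

This section only translates between numerical hypotheses. Take $k=\overline{\mathbb F}_q$, $\Gamma=1$, and coefficients in $\mathbb K$.

Weidner's *BGS-condition* on a stratified variety $Y$ implies (P) and (T) over $\mathbb K$. So Lemma 3 and (2) hold over $\mathbb K$, with the same proofs. Together with his *$IC^{\mathbb O}$-parity*, the condition implies that $Y$ is good.

Let $P_\mu$ be the projective cover of $IC_\mu$. Weidner's set $wt(Y)\subset\{1,\mathbf q,\mathbf q^2,\dots\}$ records normalized Frobenius eigenvalues on $\mathrm{End}(\bigoplus P_\mu)$. We use only the diagonal blocks $\mathrm{End}(P_\mu)$. Their eigenvalues do not depend on the Frobenius structure chosen on $P_\mu$, and $q^{-i}$ is recorded as $\mathbf q^i$. The number $wr$ is the largest exponent in $wt$ plus one. The set is *separated* if $\mathbf q\mapsto q$ embeds it in $\mathbb F$.

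**Lemma 6.** *The set $wt(Y)$ contains $1,\mathbf q,\dots,\mathbf q^{m(Y)}$. Hence $wr(Y)\ge m(Y)+1$, and $m(Y)<h$ if $wt(Y)$ is separated.*

*Proof.* Given $0\le i\le m(Y)$, choose $\lambda$ and $\mu$ with $V_{i,\mu}\ne0$, and put $a=(d_\lambda+i-d_\mu)/2$. By (2), $IC_\mu(-a)$ is a composition factor of $\nabla_\lambda$. By duality, $IC_\mu(i-a)$ is a composition factor of $\Delta_\lambda$.

The standard filtration of $P_\mu$ has layers $\mathrm{Hom}(P_\mu,\nabla_\nu)^\vee\otimes\Delta_\nu$ [BGS, §§3.2–3.3]. So $\mathrm{End}(P_\mu)$ has the subquotient $\mathrm{Hom}(P_\mu,\nabla_\lambda)^\vee\otimes\mathrm{Hom}(P_\mu,\Delta_\lambda)$. On it, $q^{-a}q^{a-i}=q^{-i}$ is an eigenvalue. ∎

For $X=G/P$, the set $wt(X,B)$ is the union of the sets $wt(Y_n)$, where $Y_n$ is the $X$-bundle over $(\mathbb P^n)^r$ that approximates $[X/B]$. Locally on the base, $Y_n$ is a stratified product.

By (2), $m(Y)$ is the largest difference in weight between a composition factor of a costandard sheaf and its socle. Such differences can be read off locally, and they add under external products. Since $m(\mathbb P^n)=1$ for $n\geq 1$, we get $m(Y_n)\ge m(X)+r$. Finally, $m(X)$ is the same over $\mathbb C$ and $\overline{\mathbb F}_q$, because the categories of Bruhat-constructible perverse sheaves agree [BBD, §6.1]. Lemma 6 now gives
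$$wr(X,B)\ge m+r+1 .$$
Thus $\ell>wr(X,B)$ implies $\ell>m+r/2$.

## 6. General group actions

A map $p$ is *$n$-acyclic* if $\mathcal F\to\tau^{\le n}p_*p^*\mathcal F$ is an isomorphism for all constructible $\mathbb O$-sheaves $\mathcal F$, and the same holds after any base change.

**Theorem C.** *Let $k=\overline{\mathbb F}_q$. Let a linear algebraic group $\Gamma$ act on an acyclically stratified variety $X$, preserving the strata. For each $n\ge1$, suppose given*

- *a smooth $n$-acyclic $\Gamma$-map $p_n:X_n\to X$;*
- *a Zariski locally trivial principal $\Gamma$-bundle $X_n\to Y_n$;*
- *a good stratification of $Y_n$ that refines the partition into the sets $p_n^{-1}(X_\lambda)/\Gamma$ and has $m(Y_n)\le h$.*

*Then $D_\Gamma(X,\mathbb E)\simeq\mathrm{per}\,\mathrm{Ext}(IC^{\mathbb E},IC^{\mathbb E})$.*

This contains [W1, Theorem 7.4]. That theorem assumes such data with $\bigcup_n wt(Y_n)$ separated, which gives $m(Y_n)<h$ by Lemma 6. It also assumes transition maps between the $Y_n$, which we do not need.

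*Proof.* The variety $p_n^{-1}(X_\lambda)$ is smooth and connected, hence irreducible. It contains a nonempty open set $\Gamma\times U$, so $\Gamma$ is connected.

The map $u_n:Y_n\to[X/\Gamma]$ is smooth and surjective. So $u_n^*L_\lambda$ is the sheaf $L_\nu$ on $Y_n$, where $\nu$ is the dense stratum of $p_n^{-1}(X_\lambda)/\Gamma$. In particular $\mathbb E\otimes IC_\lambda=IC_\lambda^{\mathbb E}$, since this can be checked after applying $u_n^*$. By Theorem B for the trivial group and Lemma 2, $A_n=R\mathrm{End}(u_n^*L)$ is formal, with $\mathbb O$-free cohomology.

The complex $L$ lies in degrees $[0,\dim X]$, and the cone of $L\to u_{n*}u_n^*L$ lies in degrees $>n$. So $u_n^*:A\to A_n$ is bijective on cohomology in degrees $\le n-\dim X$. In particular $H$ is $\mathbb O$-free. Let $\rho_n:H^*(A_n)\to H$ be the inverse in these degrees, and zero in the others.

Let $(H,b)$ be the transferred $A_\infty$-structure of $A$. As $A_n$ is formal, we obtain an $A_\infty$-morphism $f^{(n)}$ from $(H,b)$ to the graded algebra $H^*(A_n)$, with linear term $u_n^*$. Put $g^{(n)}=\rho_nf^{(n)}$.

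The families of maps $g_j:H^{\otimes j}\to H$ of degree $1-j$ form a countable product of copies of $\mathbb O$, which is compact. So a subsequence of the $g^{(n)}$ converges to some $g$. Consider the equations saying that $g_1=\mathrm{id}$ and that $g$ is an $A_\infty$-morphism $(H,b)\to(H,b_2)$. On fixed homogeneous inputs, each equation is polynomial in finitely many coordinates. It involves only finitely many degrees, so $g^{(n)}$ satisfies it for all large $n$. Hence $g$ satisfies every equation, and $A$ is formal. Apply Lemma 2. ∎

## References

- [AR] P. Achar, S. Riche, *Modular perverse sheaves on flag varieties II: Koszul duality and formality*, arXiv:1401.7256.
- [BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).
- [BGS] A. Beilinson, V. Ginzburg, W. Soergel, *Koszul duality patterns in representation theory*, J. Amer. Math. Soc. 9 (1996).
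- [BL] J. Bernstein, V. Lunts, *Equivariant sheaves and functors*, Lecture Notes in Math. 1578 (1994).
- [CH] J. Cirici, G. Horel, *Étale cohomology, purity and formality with torsion coefficients*, J. Topol. 15 (2022).
- [CPS] E. Cline, B. Parshall, L. Scott, *Abstract Kazhdan–Lusztig theories*, Tôhoku Math. J. 45 (1993).
- [DH] G. Drummond-Cole, G. Horel, *Homotopy transfer and formality*, arXiv:1906.03475.
- [J] D. Juteau, *Decomposition numbers for perverse sheaves*, Ann. Inst. Fourier 59 (2009).
- [JMW] D. Juteau, C. Mautner, G. Williamson, *Parity sheaves*, arXiv:0906.2994.
- [Ka] T. Kadeishvili, *The structure of the $A(\infty)$-algebra, and the Hochschild and Harrison cohomologies*, Trudy Tbiliss. Mat. Inst. 91 (1988).
- [Ke] B. Keller, *Deriving DG categories*, Ann. Sci. École Norm. Sup. 27 (1994).
- [KL] D. Kazhdan, G. Lusztig, *Schubert varieties and Poincaré duality*, Proc. Sympos. Pure Math. 36 (1980).
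- [LZ] Y. Liu, W. Zheng, *Enhanced six operations and base change theorem for higher Artin stacks*, arXiv:1211.5948.
- [RSW] S. Riche, W. Soergel, G. Williamson, *Modular Koszul duality*, arXiv:1209.3760.
- [S] O. Schnürer, *Equivariant sheaves on flag varieties*, arXiv:0809.4785.
- [W1] J. Weidner, *Modular equivariant formality*, arXiv:1312.4776.
- [W2] J. Weidner, *Grassmannians and Koszul duality*, arXiv:1311.1975.
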